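# Extending the General Plane Bundle to **P**³

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, we determine all the Chern classes of rank two reflexive sheaves on **P**³ whose plane section is a general stable bundle. Every third Chern class of the right parity occurs, from the least possible value up to that of the cone. All these sheaves are unobstructed. The proof makes two singular points collide and then removes the resulting double point. We also show that an instanton with good reduction modulo two lies on a component of this kind.

## Introduction

Rao [R] proved that mathematical instantons on **P**³ are unobstructed in characteristic two. He deduced the same in characteristic zero for instantons with good reduction modulo two. His formula gives more than he used: it shows that $H^2(\mathcal End\,E(-1))=0$. This says that every deformation of a plane section of $E$ extends to a deformation of $E$. In this paper we ask for which Chern classes a sheaf can have this property. It turns out that bundles should be studied together with reflexive sheaves.

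Let $c_1=0$ or $-1$, and let $n\ge c_1+2$. Let $M$ be the moduli space of stable rank two bundles on a plane $H\subset\mathbf P^3$ with Chern classes $c_1,n$. Let $\mathcal R(c_1,n,c)$ be the moduli scheme of stable rank two reflexive sheaves on **P**³ with Chern classes $c_1,n,c$. Call a component of $\mathcal R(c_1,n,c)$ *dominant* if restriction to $H$ is a dominant rational map from it to $M$. Put

$$\mu(c_1,n)=\sum_{t\in\mathbf Z}\max\{0,\;n-(t+1)(t+2+c_1)\}.$$

This number is asymptotic to $\frac43n^{3/2}$.

Our main result (Theorem 3.4) is the following, in characteristic zero.

> *A dominant component exists if and only if $0\le c\le\mu(c_1,n)$ and $c\equiv c_1n \pmod 2$. Every dominant component is generically smooth of the expected dimension. Its general member has $c$ distinct singular points, and their monodromy is the full symmetric group.*

Two cases were known. For $c=\mu$ one takes the cone over a plane bundle. For $c_1=c=0$ one takes the usual component of instantons; see [B-H]. The closest earlier work in between is that of Hirschowitz [Hi], who constructs reflexive sheaves with good cohomology over a large range of Chern classes by the Horace method. Families with $\operatorname{Ext}^2(E,E)=0$ given by explicit resolutions are used in [J-M-T]. For space curves, the relation between general plane sections and the vanishing of $H^1(N(-1))$ is studied in [P]. The papers [T], [J-V] and [H-T] address irreducibility and smoothness for instantons; none of their results is used here.

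Our induction is on $c$, and it runs downwards from the cone. The extensions of a fixed plane bundle form an affine cone, on which the positions of the singular points are integral functions. A dimension count then forces any two singular points to collide, and to do so in the simplest way. A double point can be smoothed away, which lowers $c$ by two. The local model for this last step is the null correlation monad. It is closely related to the theorem of Swan and Towber [S-T] on rows $(a,b,c^2)$.

We have not been able to decide whether the dominant component is unique for each topological type. The irreducibility of the instanton moduli space in characteristic two is also left open.

The first section collects facts about reflexive sheaves and their limits. Section two treats deformations of a sheaf with general plane section. The last section contains the collision argument and the main theorem.

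## §1

We work over an algebraically closed field $k$ of characteristic zero. The plane $H$ is given by $h=x_3=0$, and $\mathbf A^3=\mathbf P^3-H$. We put $e=4n-c_1^2$.

**1.1)** The space $M$ is smooth and irreducible of dimension $e-3$ ([Ba], [Hu]). Its general member has at most one non-zero cohomology group in each twist [Br].

Let $K$ be an algebraic closure of $k(M)$, and let $F$ be the corresponding generic bundle on $H_K$. Since $\chi(F(t))=(t+1)(t+2+c_1)-n$, the module $H^1_*(F)$ has length $\mu=\mu(c_1,n)$.

By stability, $H^0(\mathcal End\,F(j))=0$ for $j<0$ and $H^2(\mathcal End\,F(j))=0$ for $j\ge-2$. The Koszul complex on $H$ then shows that $\bigoplus_{j\ge0}H^1(\mathcal End\,F(j))$ is generated in degree zero.

**1.2)** We use the following facts from [H, §§1–3]. Let $E$ be a rank two reflexive sheaf on **P**³.

- It has homological dimension at most one, and it is locally free off a finite set.
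- The class $c_3(E)$ is the length of $\mathcal Ext^1(E,\mathcal O)$, and $c_3\equiv c_1c_2\pmod 2$.
- If $E$ is stable and $\operatorname{Ext}^2(E,E)=0$, the moduli scheme is smooth at $E$. Its tangent space is $\operatorname{Ext}^1(E,E)$, of dimension $8n-2c_1^2-3=2e-3$.

**1.3)** At a singular point $x$ there is a minimal presentation
$$0\to\mathcal O_x^{a}\xrightarrow{\varphi}\mathcal O_x^{a+2}\to E_x\to0 .$$
Let $\ell(x)$ be the length of $\mathcal Ext^1(E,\mathcal O)_x$. If $a=1$, then $\varphi$ is a triple of functions. It defines a scheme $\Gamma_x$ of length $\ell(x)$, and $\mathcal Ext^1(E,E)_x=\mathcal O_{\Gamma_x}^3$. In this case we call $x$ *ordinary* if $\ell(x)=1$ and *double* if $\ell(x)=2$.

For any $a$, a local extension class is represented by a matrix of the same size as $\varphi$. This matrix is well defined modulo matrices whose entries vanish at $x$. So for $x\in\mathbf A^3$, using $h$ to trivialize $\mathcal O(1)$, we have evaluation maps
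$$\rho_x:\operatorname{Ext}^1(E,E(j))\longrightarrow \operatorname{Hom}\big(k(x)^a,k(x)^{a+2}\big).$$

**1.4) Definition.** An *extension* is a reflexive sheaf $E$ on $\mathbf P^3_\Omega$, where $\Omega\supset K$ is an algebraically closed field, such that $E|_H\cong F_\Omega$.

An extension is stable, and it is locally free along $H$. The geometric generic point of a dominant component is an extension.

The *cone* is the sheaf associated to $H^0_*(F)\otimes_KK[x_3]$. It is an extension whose only singular point is the origin of $\mathbf A^3$. By local duality its third Chern class is $\mu$.

**1.5)** A limit of reflexive sheaves need not be reflexive, so we must keep track of singular points in families.

Let $R$ be a discrete valuation ring containing $k$, with parameter $t$. Let $\mathcal E$ be a rank two reflexive sheaf on $\mathbf P^3_R$ which is locally free along $H_R$. Its singular locus lies in $\mathbf A^3_R$ and is finite over $R$. The special fibre $E_0$ is torsion free. Put $E=E_0^{\vee\vee}$ and $T=E/E_0$.

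After extending $R$, we may assume that it is complete with algebraically closed residue field. For a closed point $x$, let $m(x)$ be the total length $\ell$ of those singular points of the geometric generic fibre which specialize to $x$.

**Lemma.**

(i) $\ell(x)=m(x)+2\operatorname{length}T_x$.

(ii) Suppose that $a=1$ at $x$, and that $\Gamma_x$ has embedding dimension at most one. Let $p_1\neq p_2\in\mathbf A^3(R)$ be singular points of the generic fibre which specialize to $x$. Write $p_2-p_1$ as a multiple of a vector $v\in R^3$ with non-zero reduction $\bar v$. Then $\bar v$ is tangent to $\Gamma_x$.

*Proof.* Work over the completed local ring $O$ of $\mathbf P^3_R$ at $x$, and put $O_0=O/t$. Write $X[t]$ for the kernel of $t$ on a module $X$.

(i) Let $X^i=\operatorname{Ext}^i_O(\mathcal E,O)$. There are exact sequences
$$0\to X^i/tX^i\to \operatorname{Ext}^i_{O_0}(E_0,O_0)\to X^{i+1}[t]\to0 .$$
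A rank two reflexive module over $O$ or $O_0$ is isomorphic to its dual. So for $i=0$ the first map is the inclusion of $E_0$ in its reflexive hull, and $X^1[t]$ has the same length as $T_x$. The module $X^1$ is finite of rank $m(x)$ over $R$. Hence $X^1/tX^1$ has length $m(x)+\operatorname{length}T_x$.

We have $X^3=0$, because $\mathcal E$ has depth at least two. The module $X^2$ has finite length, because the generic fibre is reflexive. Thus $X^2[t]$ has the same length as
$$X^2/tX^2=\operatorname{Ext}^2(E_0,O_0)=\operatorname{Ext}^3(T_x,O_0),$$
and this is the length of $T_x$. Finally, $\operatorname{Ext}^1(E_0,O_0)=\operatorname{Ext}^1(E,O_0)$. The sequence for $i=1$ now gives (i).

(ii) Suppose that $\bar v$ is not tangent to $\Gamma_x$. Then there is a plane $u=0$ over $R$ which contains $p_1$ and $p_2$, and whose special fibre meets $\Gamma_x$ in a reduced point. Let $W$ be the reflexive hull of $E/uE$. By local duality, $E/uE$ has colength equal to the length of $\mathcal O_{\Gamma_x}/u$ in $W$. So this colength is one.

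By the *index* of a map we mean the length of its cokernel minus the length of its kernel. The map $E_0/uE_0\to E/uE$ has kernel $T_x[u]$ and cokernel $T_x/uT_x$, so it has index zero. Hence $E_0/uE_0\to W$ has index one.

Now let $G=\mathcal E/u\mathcal E$, which is torsion free over $O/u$. Let $G'$ be its reflexive hull and $Q=G'/G$. The module $G$ is not free at $p_1$ or at $p_2$, so $Q$ has rank at least two over $R$. The map $E_0/uE_0\to W$ factors as
$$G/tG\longrightarrow G'/tG'\hookrightarrow W .$$
The first arrow has index equal to the rank of $Q$. So the composite has index at least two, a contradiction. ♣

## §2

Let $E$ be an extension, defined over $\Omega$. A $k$-derivation $\partial$ of $\Omega$ gives a homomorphism $\Omega\to\Omega[\epsilon]$, $b\mapsto b+\epsilon\,\partial b$. Pulling $E$ back along it, we get a class $\kappa(\partial)\in\operatorname{Ext}^1(E,E)$. Its local part at a singular point is the matrix $\varphi^\partial$, obtained by applying $\partial$ to the coefficients of $\varphi$.

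In characteristic zero, the image of $\kappa$ is the tangent space at $E$ to the closure, over $k$, of the point $[E]$ of the moduli scheme. For the same reason the restrictions $\kappa(\partial)|_H$ fill $H^1(\mathcal End\,F_\Omega)$.

**2.1) Theorem.** Let $E$ be an extension. Then

(i) $\operatorname{Ext}^2(E,E(j))=0$ for all $j\ge-1$;

(ii) for each singular point $x$, the map $\rho_x$ is surjective on $\operatorname{Ext}^1(E,E(-1))$.

*Proof.* Put $Y_j=\operatorname{Ext}^1(E,E(j))$, and consider the exact sequence
$$Y_{j-1}\xrightarrow{h}Y_j\xrightarrow{r_j}H^1(\mathcal End\,F_\Omega(j))\to\operatorname{Ext}^2(E,E(j-1))\xrightarrow{h}\operatorname{Ext}^2(E,E(j)).$$
We have just seen that $r_0$ is surjective. By (1.1), $r_j$ is then surjective for all $j\ge0$. So the last map is injective for $j\ge0$. Its target vanishes for $j\gg0$, since $E$ has homological dimension at most one. This proves (i).

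A translation of $\mathbf A^3_\Omega$ fixes $H$ pointwise, so it takes extensions to extensions. For (ii) we may therefore assume that $x$ is the origin. The entries of $\varphi$ vanish at the origin, and hence so do those of $\varphi^\partial$. Thus every $\kappa(\partial)$ lies in the kernel of $\rho_x$.

This kernel is a graded submodule of $\bigoplus Y_j$. By (1.1), it maps onto $H^1(\mathcal End\,F_\Omega(j))$ for all $j\ge0$. So $Y_j=hY_{j-1}+\ker\rho_x$, and therefore $\rho_x(Y_j)=\rho_x(Y_{j-1})$ for $j\ge0$. For $j\gg0$, the space $Y_j$ maps onto $H^0(\mathcal Ext^1(E,E))$, so $\rho_x$ is surjective on it. ♣

In particular, every extension is a smooth point of the moduli scheme. It lies on a single component, and that component is dominant. Let $\gamma(E)$ be the codimension of the closure of $[E]$ in this component. Equivalently, $\gamma(E)$ is the codimension of the image of $\kappa$ in $\operatorname{Ext}^1(E,E)$.

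**2.2) Corollary.** Let $E$ be an extension.

(i) If $\gamma(E)\le3$, then at every singular point $a=1$ and $\Gamma_x$ has embedding dimension at most one.

(ii) If $\gamma(E)\le1$, then all singular points are ordinary, except for at most one, which is double.

(iii) If $\gamma(E)=0$, then all singular points are ordinary.

*Proof.* Let $x\in\mathbf A^3(\Omega)$ be a singular point, and put $v=\partial x\in\Omega^3$. Applying $\partial$ to the equation $\varphi(x)=0$ gives
$$\varphi^\partial(x)=-d\varphi_x(v).$$
So $\rho_x(\operatorname{im}\kappa)$ has dimension at most three. By Theorem 2.1, $\gamma(E)\ge a(a+2)-3$. This is at least five when $a\ge2$.

Now let $a=1$. Put $J=d\varphi_x$ and $r=\dim\ker J$, so that $r$ is the embedding dimension of $\Gamma_x$. Consider the map
$$\operatorname{Ext}^1(E,E)\longrightarrow(\mathcal O_{\Gamma_x}/\mathfrak m_x^2)^3=\Omega^3\oplus\operatorname{Hom}(\ker J,\Omega^3).$$
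It is surjective: multiply the classes given by Theorem 2.1(ii) by linear forms.

For $w\in\ker J$, apply $\partial$ to the equation $Jw=0$. We get
$$d\varphi^\partial_x(w)+d^2\varphi_x(v,w)\in\operatorname{im}J .$$
So the image of $\kappa$ maps into the subspace
$$\{(-Jv,\ -d^2\varphi_x(v,\cdot)+\theta)\ :\ v\in\Omega^3,\ \theta\in\operatorname{Hom}(\ker J,\operatorname{im}J)\}.$$
This subspace has dimension at most $3+r(3-r)$, inside a space of dimension $3+3r$. Hence $\gamma(E)\ge r^2$, which proves (i) and (iii).

Suppose that $r=1$ and $\ell(x)\ge3$. Then $d^2\varphi_x(w,w)\in\operatorname{im}J$ for $w\in\ker J$. The subspace above has dimension at most four, inside a space of dimension six. So $\gamma(E)\ge2$.

Finally, suppose that $x$ and $y$ are two points with $r=1$. The map $(\rho_x,\rho_y)$ is surjective on $\operatorname{Ext}^1(E,E)$, as one sees by using linear forms which vanish at just one of the two points. It sends the image of $\kappa$ into $\operatorname{im}J_x\oplus\operatorname{im}J_y$. Again $\gamma(E)\ge2$. This proves (ii). ♣

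**2.3) Proposition.** Let $E$ be an extension with $c_3=c$. Suppose that it has one double point $x$, and that its other singular points are ordinary. Then there is an extension with $c_3=c-2$.

*Proof.* For functions $g=(g_1,g_2,g_3,g_4)$, let $N(g)$ be the middle homology of the complex
$$\mathcal O\xrightarrow{(-g_2,\,g_1,\,-g_4,\,g_3)^{t}}\mathcal O^4\xrightarrow{(g_1,\,g_2,\,g_3,\,g_4)}\mathcal O .$$
It is a rank two bundle wherever $g\neq0$.

Suppose that $g_1,g_2,g_3$ is a regular sequence and $g_4=0$. The Koszul complex then identifies $N(g)$ with the cokernel of $(g_1,g_2,-g_3^2)^t$. So there are an affine neighbourhood $V\subset\mathbf A^3$ of $x$, and generators $f_1,f_2,f_3$ of the ideal of $x$ in $V$, such that $E|_V\cong N(f_1,f_2,f_3,0)$.

Put $U=\mathbf P^3-\{x\}$ and $A_i=\Omega[t]/t^{i+1}$. We shall construct the following data, compatibly in $i$:

- functions $g=(g_1,g_2,g_3,t)$ on $V\times\operatorname{Spec}A_i$ which lift $(f_1,f_2,f_3,0)$;
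- a flat deformation $E_i$ of $E|_U$ over $A_i$, with an isomorphism $E_i|_H\cong F\otimes A_i$;
- an isomorphism $E_i\cong N(g)$ on $U\cap V$.

Write $X^q_O=\operatorname{Ext}^q_O(E,E(-1))$ for an open set $O$. By Theorem 2.1, $X^2_{\mathbf P^3}=0$. So the Mayer–Vietoris sequence shows that
$$X^2_U\to X^2_{U\cap V}\ \text{ is injective, and }\ X^1_U\oplus X^1_V\to X^1_{U\cap V}\ \text{ is surjective.}$$

Given the data over $A_i$, lift $g_1,g_2,g_3$ in any way. The obstruction to lifting $E_i$, together with its isomorphism on $H$, lies in $X^2_U$. It vanishes on $U\cap V$, because $N(g)$ lifts there. So it is zero, and we choose a lift $E_{i+1}$.

On $U\cap V$, the two lifts $E_{i+1}$ and $N(g)$ differ by a class $\alpha+\beta$, with $\alpha\in X^1_U$ and $\beta\in X^1_V=\mathcal O^3_{\Gamma_x}$. By Theorem 2.1(ii), we can move a global class from $\beta$ to $\alpha$ so that $\rho_x(\beta)=0$. Then $\beta$ has the form $(\delta_1,\delta_2,-2f_3\delta_3)$. This is exactly the change in $N(g)$ produced by adding $t^{i+1}\delta_j$ to $g_j$ for $j=1,2,3$. We use $\alpha$ to correct $E_{i+1}$ and $\beta$ to correct $g$. This completes the induction.

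In the limit, $N(g)$ is a coherent sheaf on the formal completion of $V\times\operatorname{Spec}\Omega[[t]]$. It glues to $\varprojlim E_i$. By Grothendieck's existence theorem, the result comes from a coherent sheaf on $\mathbf P^3_{\Omega[[t]]}$.

Consider its generic fibre. The restriction to $H$ is $F$. No singular point specializes to $x$, because $g_4=t$ is invertible. Each of the $c-2$ ordinary points has been deformed flatly, so it gives one ordinary point. Thus the geometric generic fibre is an extension with $c_3=c-2$. ♣

## §3

To apply Proposition 2.3 we have to produce double points. For this we put all the extensions, whatever their third Chern class, into a single affine scheme.

**3.1)** Let $H_j$ be the scheme $h^j=0$ over $K$. Consider the functor of bundles on $H_j$ with a given isomorphism to $F$ on $H$. These objects have no non-trivial automorphisms, since $H^0(\mathcal End\,F(-i))=0$ for $i>0$.

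The obstruction to lifting from $H_j$ to $H_{j+1}$ lies in $H^2(\mathcal End\,F(-j))$. When it vanishes, the lifts form a torsor under $H^1(\mathcal End\,F(-j))$. By induction, the functor is represented by an affine $K$-scheme $Z_j$ of finite type. The scheme $Z_{j+1}$ is the product of a closed subscheme of $Z_j$ with the affine space $H^1(\mathcal End\,F(-j))$.

For large $j$ this affine space is a point, so the $Z_j$ stabilize. Call their limit $Z$. It parametrizes the bundles on the formal neighbourhood of $H$ which extend $F$.

The substitution $x_3\mapsto\lambda x_3$ is an endomorphism of $H_j$ for every $\lambda$, including $\lambda=0$. Pulling back gives an action of the multiplicative monoid $\mathbf A^1$ on $Z$. The value $\lambda=0$ sends all of $Z$ to the point given by the cone. So the coordinate ring of $Z$ is graded by the non-negative integers, and its degree zero part is $K$.

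The next lemma is an instance of the Lefschetz theory of [G]. We include the short proof.

**3.2) Lemma.** Let $R\supset K$ be a field or a discrete valuation ring. Every point of $Z(R)$ is the formal completion of a reflexive sheaf on $\mathbf P^3_R$ which is locally free along $H_R$. Over a field, this sheaf is unique.

*Proof.* Let $(F_j)$ be the formal bundle. Put $N_j=H^0_*(F_j)$, and let $N=\varprojlim N_j$, the limit being taken in each degree.

Let $B_j\subset H^1_*(F_R)$ be the module of obstructions to lifting elements of $N_j$ to $N_{j+1}$. If $s\in N_j$, then $hs\in N_{j+1}$ has the same obstruction as $s$. So $B_j\subset B_{j+1}$. Since $H^1_*(F_R)$ is finite over $R$, this chain is constant from some $j_0$ on.

Hence, for $j>j_0$, any element of $N_j$ lifts to $N_{j+1}$ after a correction by an element of $h^{j-j_0}N_{j_0}$. These corrections converge. So $N$ and $N_{j_0+1}$ have the same image in $H^0_*(F_R)$. By Serre vanishing, $N/hN$ is a submodule of $H^0_*(F_R)$ which equals it in high degrees.

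The module $N$ is bounded below, so it is finitely generated. Also $h$ is not a zero divisor on it. Therefore $\tilde N$ is locally free along $H_R$, and its completion is $(F_j)$. We take its reflexive hull.

Over a field, a reflexive sheaf $G$ has $H^0(G(-j))=H^1(G(-j))=0$ for $j\gg0$. Applying this to $G=\mathcal Hom(E,E')$ gives uniqueness. ♣

Thus extensions are the same thing as geometric points $z$ of $Z$. (The isomorphism $E|_H\cong F_\Omega$ is unique up to a scalar.) The fields $K(z)$ and $k([E])$ have the same algebraic closure in $\Omega$, because $E$ descends to the algebraic closure of either one. Since $\dim M=e-3$, we obtain

$$\operatorname{tr.deg}_KK(z)=e-\gamma(E). \tag{$*$}$$

**3.3) Proposition.** Let $E'$ be an extension with $\gamma(E')=0$ and $c_3=c\ge2$. Let $p_1,p_2$ be any two of its singular points. Then $E'$ has a flat specialization to an extension $E$ with $c_3=c$ and $\gamma(E)=1$. In it, $p_1$ and $p_2$ come together to form a double point, and all the other singular points remain ordinary.

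*Proof.* Let $z$ be the point of $Z$ given by $E'$. Let $A\subset\Omega$ be the coordinate ring of its closure. By $(*)$, $A$ has dimension $e$. Let $B\subset\Omega$ be the ring generated over $A$ by the coordinates of $p_1$ and $p_2$.

The ring $B$ is finite over $A$. Indeed, the $p_i$ are algebraic over $K(z)$. Let $R$ be any discrete valuation ring of the fraction field of $B$ which contains $A$. By Lemma 3.2, the closure of $p_i$ in $\mathbf P^3_R$ misses $H_R$. So $p_i\in\mathbf A^3(R)$. As this holds for all such $R$, the coordinates of $p_i$ are integral over $A$.

The ring $B$ is also graded, with $B_0=K$ and with the coordinates of the $p_i$ in degree one. To see this, let $\lambda$ be transcendental. Then $(\lambda z,\lambda p_1,\lambda p_2)$ is again an extension with two of its singular points. By $(*)$, it has transcendence degree at most $e$ over $K$. It specializes to $(z,p_1,p_2)$, so the two points have the same closure. Thus $\operatorname{Spec}B$ is invariant under $\mathbf G_m$.

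Write $p_2-p_1=\delta v$, where $\delta$ is a non-zero coordinate of $p_2-p_1$. One coordinate of $v$ is $1$, and the other two have degree zero. Put $K'=K(v)$, and let $B'$ be the ring generated by $B$ and $K'$. It is a finitely generated graded domain over $K'$, and $\delta$ has degree one in it. In particular $\delta$ is not a unit.

Let $\mathfrak p$ be a minimal prime over $\delta$. It has height one, so
$$\operatorname{tr.deg}_K\,k(\mathfrak p)=e-1 .$$
Let $R$ be a localization of the normalization of $B'$ at a prime over $\mathfrak p$. Apply Lemma 3.2 to $z\in Z(R)$, and use the notation of (1.5). The reflexive hull $E$ of the geometric special fibre is the extension given by the special point $z_0$. The points $p_1$ and $p_2$ specialize to one point $x$. The field $k(\mathfrak p)$ is algebraic over $K(z_0,\bar v)$.

We now use $(*)$ twice. The vector $\bar v$ contributes at most two to the transcendence degree, so $\gamma(E)\le3$. By Corollary 2.2(i) and Lemma 1.5(ii), $\bar v$ spans the tangent space of $\Gamma_x$. So $\bar v$ is determined by $E$ and $x$, and it is algebraic over $K(z_0)$. It follows that $\gamma(E)=1$.

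By Corollary 2.2(ii), $x$ is a double point and the other singular points of $E$ are ordinary. At $x$ we have $m(x)\ge2=\ell(x)$. At every other point $\ell\le1$. So Lemma 1.5(i) gives $T=0$. Hence the special fibre is already reflexive, and $c_3(E)=c$. ♣

**3.4) Theorem.** Let $k$ have characteristic zero. Let $c_1=0$ or $-1$, and let $n\ge c_1+2$.

(i) $\mathcal R(c_1,n,c)$ has a dominant component if and only if
$$0\le c\le\mu(c_1,n)\qquad\text{and}\qquad c\equiv c_1n\pmod2 .$$

(ii) Every dominant component is generically smooth of dimension $8n-2c_1^2-3$. Its general member $E$ has $\operatorname{Ext}^2(E,E(j))=0$ for all $j\ge-1$.

(iii) The general member of a dominant component has $c$ ordinary singular points. Their monodromy group is the symmetric group $S_c$.

*Proof.* Part (ii) follows from Theorem 2.1 and (1.2).

Let $E'$ be an extension with $c_3=c$. Its orbit under the action of (3.1) is a map $\mathbf A^1\to Z$ which sends $0$ to the cone. Apply Lemmas 3.2 and 1.5(i) to the local ring of $\mathbf A^1$ at $0$. We get $\mu=c+2\operatorname{length}T$. Together with (1.2), this shows that the conditions in (i) are necessary.

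The cone is an extension with $c_3=\mu$, so $\mu\equiv c_1n\pmod 2$. Suppose that there is an extension with $c_3=c\ge2$. The generic point of its component is an extension with $\gamma=0$. Proposition 3.3 gives an extension with the same $c_3$ and one double point. Proposition 2.3 then gives an extension with $c_3=c-2$. Every extension lies on a dominant component, so descending induction proves (i).

The first assertion of (iii) is Corollary 2.2(iii). For the second, take any two singular points $p_1,p_2$ of the generic member, and let $E$ be as in Proposition 3.3. Then $[E]$ is the generic point of a divisor in the smooth locus of the component. Near $[E]$, the singular schemes form a finite flat cover of degree $c$. The total space of this cover is smooth at the double point $x$, because $\rho_x$ is surjective. So the cover is simply ramified there, and it is étale at the other points of the fibre. The corresponding inertia group is generated by the transposition of $p_1$ and $p_2$. Thus the monodromy group contains every transposition. ♣

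**3.5) Corollary.** With the same hypotheses, there is a stable rank two reflexive sheaf $E$ with Chern classes $c_1,n,c$ and with $\operatorname{Ext}^2(E,E(-1))=0$ if and only if $c$ satisfies the conditions of Theorem 3.4(i). Every such sheaf lies on a dominant component.

*Proof.* Existence is given by the theorem. Conversely, let $E$ be such a sheaf. It is not a null correlation bundle, because $n\ge c_1+2$. So its restriction to a general plane is a stable bundle, by Barth's restriction theorem in the form given in [H, §3]. We may take this plane to be $H$.

The exact sequence in the proof of Theorem 2.1 continues with $H^2(\mathcal End\,E|_H)=0$. It shows that $\operatorname{Ext}^2(E,E)=0$, and that $\operatorname{Ext}^1(E,E)$ maps onto $H^1(\mathcal End\,E|_H)$. So restriction to $H$ is a smooth morphism at $E$. ♣

**3.6) Corollary.** Let $E$ be a mathematical instanton with $c_2\ge2$, in characteristic zero. Suppose that it has a good monad reduction to characteristic two, in the sense of [R, 3.1]. Then $E$ lies on a dominant component.

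*Proof.* Let $\bar E$ be the reduction. By [R, Corollary 2.3] with $m=-1$,
$$h^2(\mathcal End\,\bar E(-1))=4h^1(\bar E(-2))+4h^1(\bar E(-3)).$$
The right side is zero by [R, 1.5]. By semicontinuity $H^2(\mathcal End\,E(-1))=0$, and Corollary 3.5 applies. ♣

**3.7) Examples.** The first values of $\mu$ are as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\mu(0,n)$ | – | 4 | 8 | 12 | 16 | 20 | 26 |
| $\mu(-1,n)$ | 1 | 4 | 7 | 10 | 15 | 20 | 25 |

Thus the general plane bundle with $c_1=0$ and $c_2=5$ is the section of a reflexive sheaf with $c_3=0,2,\dots,16$, and with no other value of $c_3$. For comparison, Hartshorne's bound [H, §8] for an arbitrary stable sheaf with $c_1=0$ is $c_3\le n^2-n+2$, which is $22$ here.

When $c_1n$ is even, the induction ends with a vector bundle. When $c_1n$ is odd, it ends with a sheaf which has a single ordinary singular point.

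**3.8) Remarks.** By $(*)$, the scheme $Z$ has dimension $e$. Each admissible value of $c$ gives at least one irreducible component of that dimension. So $Z$ has at least $\lfloor\mu/2\rfloor+1$ such components, and all of them pass through the cone.

The argument does not bound the number of dominant components. It shows that every one with $c\ge2$ leads down to one with third Chern class $c-2$. It does not show that every dominant component is reached in this way from the cone.

The proof of Theorem 2.1 needs the derivations of $k(M)$ to extend to $\Omega$. In positive characteristic this fails for a family which dominates $M$ inseparably. We do not know whether such families exist.
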